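\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}

\begin{document}

\title{On the generalised degrees of freedom of Gaussian X networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
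We study the region of generalised degrees of freedom of single-hop Gaussian networks with one antenna per node, perfect channel knowledge and independent unicast messages.
We show that membership in this region is undecidable, the input being the integer strengths of the links and a rational point.
We also construct a fixed network whose region is not a polytope, and not even semialgebraic.
Both statements hold for every choice of nonzero channel gains, in particular for generic ones.
\end{abstract}

\section{Introduction}

Which rates can a wireless network support at high signal-to-noise ratio if every transmitter has a message for every receiver and the links have different strengths?
Can the answer be written as a finite list of inequalities in the rates and the strengths?

A network of this kind is called an X network.
We let the link from transmitter $i$ to receiver $j$ have the coefficient $h_{ji}P^{\alpha_{ji}/2}$, where the gain $h_{ji}\neq0$ and the exponent $\alpha_{ji}\ge0$ are fixed and $P$ tends to infinity.
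The limit of the capacity region divided by $\log P$ is the region of generalised degrees of freedom, or GDoF region.
As the limit is not known to exist, we work with the lower limit $\mD^-(\alpha,h)$ and the upper limit $\mD^+(\alpha,h)$.

The notion is due to Etkin, Tse and Wang \cite{ETW}, who describe the capacity region of the two-user interference channel to within one bit by an explicit polygon.
For X networks the following is known.
If all exponents equal $1$ and there are $k$ transmitters and $l$ receivers, then the maximal sum of the degrees of freedom is $kl/(k+l-1)$.
This is due to Cadambe and Jafar \cite{CJ} for time-varying gains and to Motahari, Oveis-Gharan, Maddah-Ali and Khandani \cite{MGMK} for almost all constant gains.
See \cite{Wa} for results on the region and \cite{SGGJ} for several antennas.
For unequal exponents, Huang, Cadambe and Jafar \cite{HCJ} find the sum GDoF of the symmetric $2\times2$ network.
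Niesen and Maddah-Ali \cite{NM} approximate the sum capacity of $2\times2$ networks up to a constant outside an outage set.
Geng, Sun and Jafar \cite{GSJ} find the sum GDoF of networks of any size in a regime where it is optimal to treat interference as noise.

Our main result is that the GDoF region of a general X network has no effective description.

\medskip
{\noindent\bf Theorem \ref{Undec}.\ \it
There is an algorithm which attaches to every word $w$ in a certain finite alphabet a matrix $\alpha$ of nonnegative integer exponents and a rational point $d$ such that one of the following holds:
\begin{enumerate}
\item $d\in\mD^-(\alpha,h)$ for all nonzero gains $h$, or
\item $d\notin\mD^+(\alpha,h)$ for all nonzero gains $h$,
\end{enumerate}
and such that no algorithm decides from $w$ which case occurs.
In particular, membership in the GDoF region is undecidable, also for generic gains.
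}
\medskip

\noindent One might still hope that each single network has a finite description. This fails as well.

\medskip
{\noindent\bf Theorem \ref{NonSemi}.\ \it
There is a matrix $\alpha$ of nonnegative integer exponents such that, for all nonzero gains $h$, no set between $\mD^-(\alpha,h)$ and $\mD^+(\alpha,h)$ is semialgebraic.
}
\medskip

\noindent Hence the capacity region of this network cannot be approximated to within $o(\log P)$, let alone a constant, by polytopes with a bounded number of facets (corollary \ref{NoGap}).

Both results come from one reduction, theorem \ref{Red}.
It turns a system of dimension conditions on a family of subspaces into a network and a point $d$.
Approximate solutions by rational subspaces yield codes.
Conversely, arbitrary codes yield an exact solution in a modular lattice made of the layers of the transmitted signals.
The difficulty is that each link multiplies what it carries by a gain over which we have no control.
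We therefore test all conditions at one receiver, each at its own power level.
Two further receivers force all signals to pass from one level to the next by one common scalar, and this scalar does not affect dimensions.

Undecidability is known for several related problems.
Li \cite{Li} proves it for the solvability of network coding problems, K\"uhne and Yashfe \cite{KY} for entropic and almost multilinear representability of matroids, and Yashfe \cite{Ya} for limits of entropy polymatroids.
These results do not concern Gaussian single-hop networks, which have no relays, no side information and no designed coefficients.

The algebraic half of our proof of theorem \ref{Undec} follows known lines.
Word problems were encoded in modular lattices by Hutchinson \cite{Hu} and Lipshitz \cite{Lip}, and frames go back to von Neumann \cite{vN}.
The use of Kharlampovich's group \cite{Kh} to obtain approximate representations is taken from \cite{KY}.
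On the analytic side we use the entropy calculus for sums of independent random variables \cite{KV,Tao}, including conditioning on a sum as in \cite{GGMT}, and the decomposition of a distribution into local components as in \cite{HS}.
Additive combinatorics entered converse theorems for interference channels in \cite{EO}.
Our codes combine the power levels of \cite{ADT} with the monomial alignment of \cite{CJ,MGMK}. The constellations are constructed in the appendix.

The theorems concern the exact region. We make no claim about the sum GDoF, or about computing the region up to a prescribed positive error.

\section{Notation and conventions}

\subsection{X networks}

An X network consists of finitely many transmitters $i$ and receivers $j$, exponents $\alpha_{ji}\in\Z_{\ge0}$ and gains $h_{ji}\in\C\setminus\{0\}$, all known to every node.
Let $P>1$ and $Q:=\sqrt P$. In $n$ uses of the channel receiver $j$ observes
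$$Y_j=\sum_i h_{ji}Q^{\alpha_{ji}}X_i+Z_j\in\C^n,$$
where $Z_j$ is a standard complex Gaussian vector independent of the inputs.
We say that $j$ \emph{hears} $i$ if $\alpha_{ji}>0$.

For each pair $(j,i)$ there is a uniformly distributed message $M_{ji}$, and these messages are independent.
The input $X_i$ is a function of $(M_{ji})_j$ with $\E\|X_i\|^2\le n$, and receiver $j$ has to recover $(M_{ji})_i$ from $Y_j$.
The rate of $M_{ji}$ is $H(M_{ji})/n$.
The capacity region $\mC(P)$ is the closure of the set of rate tuples achievable with arbitrarily small error probability. It is convex by time sharing.

\begin{Def}
We denote by $\mD^-(\alpha,h)$ the set of all $d=(d_{ji})$ whose distance from $\mC(P)/\log P$ tends to $0$ as $P\to\infty$.
We denote by $\mD^+(\alpha,h)$ the set of all $d$ for which this holds along some sequence $P\to\infty$.
\end{Def}

The set $\mD^-(\alpha,h)$ is closed, convex and contained in $\mD^+(\alpha,h)$. We call $d_{ji}$ the \emph{demand} of $j$ from $i$.

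\subsection{Configuration problems}

We write $+$ and $\wedge$ for join and meet in a lattice.

\begin{Def}
A dimension lattice is a lattice with least element $0$ together with a strictly increasing real function $\eta$ such that $\eta(0)=0$ and
$$\eta(U+V)+\eta(U\wedge V)=\eta(U)+\eta(V).$$
Elements $U_1,\dots,U_k$ are independent if $\eta(U_1+\dots+U_k)=\eta(U_1)+\dots+\eta(U_k)$.
\end{Def}

Two elements are independent if and only if their meet is $0$.
A dimension lattice satisfies the modular law
$$U+(V\wedge W)=(U+V)\wedge W\quad\text{for }U\le W,$$
because the left side is contained in the right side and both have the same dimension.
The basic example is the lattice of subspaces of $\Q^q$ with $\eta=\dim/q$.

\begin{Def}
A configuration problem $\Sigma$ consists of a shape and of data.
The shape is given by integers $m,L\ge1$ and $0\le p\le L$ and by subsets $I_1,\dots,I_L$ of $\{1,\dots,m\}$.
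The data are numbers $a_1,\dots,a_m,r_1,\dots,r_L\in[0,1]$ with $r_s=\sum_{u\in I_s}a_u$ for $s\le p$.

A solution of $\Sigma$ in a dimension lattice is a family $A_1,\dots,A_m$ with $\eta(A_u)=a_u$ and
$$\eta\Big(\sum_{u\in I_s}A_u\Big)=r_s\quad\text{for }s\le p,\qquad
\eta\Big(\sum_{u\in I_s}A_u\Big)\le r_s\quad\text{for }s>p.$$
We call $\Sigma$ linear if its data are rational and it has a solution in the lattice of subspaces of some $\Q^q$.
We call $\Sigma$ almost linear if its data are a limit of data of linear problems of the same shape.
\end{Def}

Thus a configuration problem prescribes dimensions, independence, and upper bounds for the dimensions of joins.
An inclusion $U\le V$ is expressed by the bound $\eta(U+V)\le\eta(V)$.

\subsection{Normalised entropy}

When we analyse a sequence of codes we fix sequences $P_\nu\to\infty$ and $n_\nu\ge1$ and a nonprincipal ultrafilter on the indices $\nu$.
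All random variables depend on $\nu$, and we omit this index.
For discrete random variables we put
$$\Ent(A\mid C):=\lim\frac{H(A\mid C)}{n\log P},$$
the limit being taken along the ultrafilter. The chain rule and the Shannon inequalities carry over to $\Ent$.
We say that $C$ \emph{determines} $A$ if $\Ent(A\mid C)=0$.
If $(C,C')$ determines $A$ and $C'$ is independent of $(A,C)$, then $C$ determines $A$.

A random vector $V\in\C^n$ is \emph{moderate} if $\E\|V\|^2=O(nP^k)$ for some $k$, and \emph{small} if $\E\|V\|^2=O(n)$.
We write $[V]$ for the vector obtained by rounding down all real and imaginary parts.

\begin{Lemma}\label{Round}
Let $C$ be discrete, $\varphi$ a function and $k\ge0$. If $\E\|V-\varphi(C)\|^2=O(nP^k)$ then $\Ent([V]\mid C)\le k$.
In particular, if $c_1,\dots,c_t$ are bounded scalars and $V-\sum c_\tau V_\tau$ is small, then $([V_1],\dots,[V_t])$ determines $[V]$.
\end{Lemma}

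\begin{proof}
The integral vector $W:=[V]-[\varphi(C)]$ has second moment $O(nP^k)$.
Its entropy is the differential entropy of the sum of $W$ and an independent vector which is uniform on the unit cube.
Comparison with a Gaussian vector gives $H(W)\le nk\log P+O(n)$, and $H([V]\mid C)\le H(W)$.
For the last statement take $k=0$ and $\varphi=\sum c_\tau[V_\tau]$.
\end{proof}

We use the last statement without further reference.

\section{A lattice of signals}

In this section we attach a dimension lattice to the sequences $P_\nu$ and $n_\nu$. It replaces the lattice of subspaces for codes that are not linear.

A \emph{signal} is a pair $\bV=(V,C)$ of a moderate random vector and a discrete random variable. Its dimension is
$$\eta(\bV):=\Ent([V]\mid C).$$
The sum of $(U,C)$ and $(V,C')$ is $(U+V,(C,C'))$, always formed from \emph{independent} copies of the two pairs.
For a constant $c\in\C\setminus\{0\}$ we put $c\bV:=(cV,C)$.
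As $[V]$ and $[cV]$ determine each other, $\eta(c\bV)=\eta(\bV)$.

\begin{Lemma}\label{Calc}
Let $\bU$, $\bV$ and $\bW$ be signals.
\begin{enumerate}
\item $\eta(\bU+\bV)\ge\eta(\bV)$.
\item $\eta(\bU+\bV+\bW)+\eta(\bV)\le\eta(\bU+\bV)+\eta(\bV+\bW)$.
\item There is a signal $\bK$, depending only on $\bU$ and $\bV$, with
$$\eta(\bK)=\eta(\bU)+\eta(\bV)-\eta(\bU+\bV),$$
$$\eta(\bK+\bW)\le\eta(\bU+\bW)\quad\text{and}\quad\eta(-\bK+\bW)\le\eta(\bV+\bW).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Take the three signals independent and condition all entropies on their discrete components.
Given $[U]$, the variables $[U+V]$ and $[V]$ determine each other.
Hence $\eta(\bU+\bV)-\eta(\bV)$ is the normalised mutual information of $[U]$ and $[U+V]$, which gives item 1.

In the same way $\eta(\bU+\bV+\bW)-\eta(\bV+\bW)$ is the normalised mutual information of $[U]$ and $[U+V+W]$.
The latter variable is determined by $[U+V]$ and $[W]$, and $[W]$ is independent of $(U,V)$. This gives item 2.

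For item 3 let $\bK$ consist of the vector $U$ together with $[U+V]$ and the discrete components of $\bU$ and $\bV$.
The pairs $([U],[U+V])$ and $([U],[V])$ determine each other, so the chain rule gives the dimension of $\bK$.
The first inequality holds because conditioning reduces entropy.
So does the second, since $[-U+W]$ and $[V+W]$ determine each other given $[U+V]$.
\end{proof}

We write $\bU\preceq\bV$ if $\eta(\bU+\bV)=\eta(\bV)$, and $\bU\sim\bV$ if $\bU\preceq\bV$ and $\bV\preceq\bU$.
Both relations are preserved when the two signals are multiplied by the same constant.
We call $\bV$ \emph{closed} if $\bV\preceq\bV$.
A signal of dimension $0$ is equivalent to the zero signal.

\begin{Prop}\label{Lattice}
The relation $\preceq$ is transitive. In particular, $\bU\sim\bV$ implies that $\bU$ and $\bV$ are closed.
The classes of closed signals modulo $\sim$ form a dimension lattice whose join is the sum of signals.
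\end{Prop}

\begin{proof}
By items 1 and 2 of lemma \ref{Calc},
\begin{equation}\label{Absorb}
\bU\preceq\bV\quad\Longrightarrow\quad\eta(\bU+\bV+\bW)=\eta(\bV+\bW)\ \text{ for all }\bW.
\end{equation}
If $\bU\preceq\bV\preceq\bW$, then $\eta(\bW)\le\eta(\bU+\bW)\le\eta(\bU+\bV+\bW)=\eta(\bW)$, so $\preceq$ is transitive.
By (\ref{Absorb}), $\bU\preceq\bV$ implies $\bU\preceq\bV+\bW$, and $\bU,\bV\preceq\bW$ implies $\bU+\bV\preceq\bW$.
Hence the sum of two closed signals is closed and is their least upper bound.
If $\bU\preceq\bV$ then $\eta(\bU)\le\eta(\bV)$, with equality only if $\bV\preceq\bU$.
Thus $\eta$ is well defined and strictly increasing on classes. The zero signal is the least element.

Next we show that $-\bV\preceq\bV$ if $\bV$ is closed.
Item 3 of lemma \ref{Calc}, applied to two copies of $\bV$, gives $\bK$ with $\bK\preceq\bV$, $-\bK\preceq\bV$ and $\eta(\bK)=\eta(\bV)$.
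Hence $\bV\preceq\bK$, and $-\bV\preceq-\bK\preceq\bV$.

Now let $\bU$ and $\bV$ be closed, and let $\bK$ be given by the same item.
Then $\bK\preceq\bU$ and $\bK\preceq-\bV\preceq\bV$.
For any signal $\bW\preceq\bU,\bV$, item 2 with $\bW$ as the middle term gives
$$\eta(\bW)\le\eta(\bU)+\eta(\bV)-\eta(\bU+\bV)=\eta(\bK).$$
This also applies to $\bW+\bK$, so $\bW\preceq\bK$.
Taking $\bW=\bK$ we see that $\bK$ is closed. It is therefore the meet of $\bU$ and $\bV$, and it has the required dimension.
\end{proof}

The signals we need are the layers of the channel inputs.
Let $X_i$ be finitely many independent small vectors. For $s\in\Z$ the \emph{layer of depth $s$} of $X_i$ is
$$\bX_i^s:=(Q^sX_i,[Q^{s-1}X_i]).$$
For a sum $S=\sum_ih_iQ^{\alpha_i}X_i$ with nonzero constants $h_i$ and integers $\alpha_i$ we put
$$\bS^\ell:=\sum_ih_i\bX_i^{\alpha_i+1-\ell}\quad\text{and}\quad\beta_\ell:=\Ent([Q^{-\ell}S]).$$
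So $\bS^\ell$ is the sum of the layers that arrive at \emph{level} $\ell$, level $1$ being the one just above the noise.

\begin{Lemma}\label{Layers}
With this notation one has
\begin{enumerate}
\item $\eta(\bX_i^s)=0$ for $s\le0$, and $\Ent([Q^kX_i])=\sum_{s=1}^k\eta(\bX_i^s)$ for $k\ge0$,
\item $\eta(\bS^\ell)\le\beta_{\ell-1}-\beta_\ell$,
\item $\beta_{\ell-1}\le\eta(\bS^\ell)+\sum_i\Ent([Q^{\alpha_i-\ell}X_i])$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The vector $Q^sX_i$ is small for $s\le0$, and $[V]$ always determines $[Q^{-1}V]$.
So the chain rule gives item 1, as well as $\beta_{\ell-1}-\beta_\ell=\Ent([Q^{1-\ell}S]\mid[Q^{-\ell}S])$.
Let $C:=([Q^{\alpha_i-\ell}X_i])_i$.
As the $X_i$ are independent, $\eta(\bS^\ell)=\Ent([Q^{1-\ell}S]\mid C)$.
Item 2 follows because $C$ determines $[Q^{-\ell}S]$, and item 3 follows from the chain rule.
\end{proof}

\section{The network of a configuration problem}\label{NetSect}

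Let $\Sigma$ be a configuration problem. We construct a network and demands from it, and we show that codes meeting the demands solve $\Sigma$.

Put $N:=m(L+1)$ and $o_u:=(u-1)(L+1)$ for $1\le u\le m$.
The \emph{main transmitters} are called $0,1,\dots,m,T$ and $T'$.
Each of them has a profile $\pi_i:\Z\to[0,1]$, given by
\begin{align*}
\pi_0(s)&:=r_s&&\text{for }p<s\le L,\\
\pi_u(s)&:=a_u&&\text{for }1\le s\le L\text{ and }u\in I_s,\\
\pi_T(o_u+s)=\pi_{T'}(o_u+s)&:=a_u&&\text{for }1\le s\le L\text{ and }1\le u\le m,
\end{align*}
and by $0$ in all other cases.
So the profile of $T$ consists of $m$ constant blocks separated by zeros.
Put $e_u:=\sum_{s\le p}\pi_u(s)$ for $1\le u\le m$, and $e_0=e_T=e_{T'}:=0$.

To give a receiver the \emph{load} $w_\ell$ at level $\ell$ means to add a new transmitter, called a \emph{filler}.
It is heard by this receiver only, with exponent $\ell$, and the receiver demands $1-w_\ell$ from it.
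There are four kinds of receivers.
\begin{enumerate}
\item Each main transmitter $i$ has a \emph{private receiver}, which hears $i$ with exponent $N$ and demands $\sum_s\pi_i(s)-e_i$ from it.
\item For each main transmitter $i$ and each $1\le s\le N$ there is a \emph{gauge}, which hears $i$ with exponent $s$ and has the load $\pi_i(s)$ at level $1$.
\item For each of the tuples
$$(i,i',\gamma,\gamma')=(T,T',N,N),\quad(T,T',N,N-1),\quad(u,T,L,o_u+L)\ \text{ with }1\le u\le m$$
there is a \emph{comparator}, which hears $i$ with exponent $\gamma$ and $i'$ with exponent $\gamma'$.
At each level $1\le\ell\le N$ it has the load
$$\max\{\pi_i(\gamma+1-\ell),\ \pi_{i'}(\gamma'+1-\ell)\}.$$
\item The \emph{centre} hears $0,1,\dots,m$, each with exponent $L$.
It demands $e_u$ from transmitter $u$, and it has the load $r_s$ at level $L+1-s$ for $1\le s\le L$.
\end{enumerate}
All other exponents and demands are $0$. This defines $\alpha(\Sigma)$ and $d(\Sigma)$.
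No transmitter has more than two nonzero demands.

In each maximum in item 3, either one entry is $0$ by definition or both entries are the same $a_u$.
Hence $\alpha(\Sigma)$ depends only on the shape of $\Sigma$, and for a fixed shape $d(\Sigma)$ is an affine function of the data with integer coefficients.

\begin{Th}\label{Red}
Let $\Sigma$ be a configuration problem and $h$ any choice of nonzero gains.
\begin{enumerate}
\item If $d(\Sigma)\in\mD^+(\alpha(\Sigma),h)$ then $\Sigma$ has a solution in some dimension lattice.
\item If $\Sigma$ is almost linear then $d(\Sigma)\in\mD^-(\alpha(\Sigma),h)$.
\end{enumerate}
\end{Th}

Item 2 is proved in the next section.
For item 1 we fix a sequence of codes with $P\to\infty$ whose error probabilities tend to $0$ and whose rates, divided by $\log P$, tend to $d(\Sigma)$.
The inputs $X_i$ are independent and small, and $\Ent(M_{ji})=d_{ji}$.
We first describe the effect of the loads.

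\begin{Lemma}\label{Load}
Fix a receiver $j$, and let $S$ be the sum of the terms $h_{ji}Q^{\alpha_{ji}}X_i$ over the main transmitters that it hears.
\begin{enumerate}
\item $[S]$ determines the messages from the main transmitters to $j$.
\item If $j$ has loads $w_1,\dots,w_k$ at the levels $1,\dots,k$, and possibly others at higher levels, then
$$\sum_{\ell=1}^k\eta(\bS^\ell)\le\beta_0-\beta_k\le\sum_{\ell=1}^kw_\ell.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S_k$ be the sum of $S$ and the terms of the fillers of $j$ at the levels $\le k$, and let $S_\infty$ include all fillers of $j$.
Let $M$ be a message for $j$.
Fano's inequality gives $H(M\mid Y_j)=o(n\log P)$.
The vector $Y_j-[S_\infty]$ is small, so its differential entropy exceeds that of $Z_j$ by at most $O(n)$.
This difference is an upper bound for $I(M;Y_j\mid[S_\infty])$.
Hence $[S_\infty]$ determines $M$.

The variable $[S_\infty]$ is determined by $[S_k]$ and the messages of the fillers above level $k$, which are independent of all other messages.
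So $[S_k]$ determines the messages to $j$ from the main transmitters and from the fillers at the levels $\le k$.
The case $k=0$ is item 1.
Given all messages of the latter fillers, $[S_k]$ and $[S]$ determine each other. Therefore
$$\Ent([S_k])\ge\sum_{\ell=1}^k(1-w_\ell)+\beta_0.$$
On the other hand $S_k-Q^k[Q^{-k}S]$ has second moment $O(nP^k)$, so $\Ent([S_k])\le\beta_k+k$ by lemma \ref{Round}.
This gives the second inequality of item 2. The first follows from item 2 of lemma \ref{Layers}.
\end{proof}

\begin{proof}[Proof of theorem \ref{Red}, item 1]
\emph{Step 1: the layers have the prescribed dimensions.}
Lemma \ref{Load} for the gauges gives $\eta(\bX_i^s)\le\pi_i(s)$ for every main transmitter $i$ and $1\le s\le N$.
By the same lemma $[Q^NX_i]$ determines the message of $i$ to its private receiver.
The message of transmitter $u$ to the centre is determined by $[Q^LX_0],\dots,[Q^LX_m]$.
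By independence it is determined by $[Q^LX_u]$, and hence by $[Q^NX_u]$.
Adding the demands gives $\Ent([Q^NX_i])\ge\sum_s\pi_i(s)$. By item 1 of lemma \ref{Layers} we conclude that
\begin{equation}\label{Profile}
\eta(\bX_i^s)=\pi_i(s)\quad\text{for all }s\le N.
\end{equation}

\emph{Step 2: the layers of one transmitter are multiples of each other.}
At a comparator one has $\eta(\bS^\ell)\ge w_\ell$ for $1\le\ell\le N$, by (\ref{Profile}) and item 1 of lemma \ref{Calc}.
Lemma \ref{Load} with $k=N$ forces equality at every level.
So whenever the two layers arriving at a level have the same dimension, they are equivalent after multiplication by their gains.
Taking ratios of gains we get nonzero constants $c,c',c_1,\dots,c_m$ with
\begin{align*}
\bX_T^{o_u+s}&\sim c\,\bX_{T'}^{o_u+s}&&\text{for all }u\text{ and }1\le s\le L,\\
\bX_T^{o_u+s+1}&\sim c'\,\bX_{T'}^{o_u+s}&&\text{for all }u\text{ and }1\le s<L,\\
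\bX_u^s&\sim c_u\bX_T^{o_u+s}&&\text{for }u\in I_s.
\end{align*}
All these signals are closed by proposition \ref{Lattice}.
The constant $\sigma:=c'/c$ depends neither on $u$ nor on $s$, and $\bX_T^{o_u+s}\sim\sigma^{s-1}\bX_T^{o_u+1}$ for $1\le s\le L$.

Let $g_u$ be the gain from transmitter $u$ to the centre, and put
$$A_u:=g_uc_u\bX_T^{o_u+1}.$$
This is a closed signal of dimension $a_u$.
For $u\in I_s$ one has $g_u\bX_u^s\sim\sigma^{s-1}A_u$, and for $u\notin I_s$ the layer $\bX_u^s$ has dimension $0$.
Multiplication by $\sigma^{s-1}$ preserves dimensions, hence
\begin{equation}\label{Sums}
\eta\Big(\sum_{u=1}^mg_u\bX_u^s\Big)=\eta\Big(\sum_{u\in I_s}A_u\Big)\quad\text{for }1\le s\le L.
\end{equation}

\emph{Step 3: the upper bounds.}
From now on $S$ belongs to the centre, so that $\bS^{L+1-s}=\sum_{u=0}^mg_u\bX_u^s$.
For $s>p$ this signal has dimension at least $\eta(\bX_0^s)=r_s$.
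Lemma \ref{Load} with $k=L-p$ forces equality for all these $s$.
Omitting the summand $g_0\bX_0^s$ and using (\ref{Sums}) we get $\eta(\sum_{u\in I_s}A_u)\le r_s$.

\emph{Step 4: independence.}
The variable $[S]$ determines the messages of $1,\dots,m$ to the centre, whose demands add up to $r_1+\dots+r_p$.
Given all messages of these transmitters, $[S]$ and $[Q^LX_0]$ determine each other. By (\ref{Profile}),
$$\beta_0\ge r_1+\dots+r_p+\Ent([Q^LX_0])=r_1+\dots+r_L.$$
Let $s\le p$. Lemma \ref{Load} with $k=L-s$ now gives $\beta_{L-s}\ge r_1+\dots+r_s$.
By (\ref{Profile}) and items 1 and 3 of lemma \ref{Layers},
$$\beta_{L-s}\le\eta(\bS^{L+1-s})+\sum_{u=0}^m\Ent([Q^{s-1}X_u])=\eta(\bS^{L+1-s})+r_1+\dots+r_{s-1}.$$
Hence $\eta(\bS^{L+1-s})\ge r_s$.
As $\bX_0^s$ has dimension $0$, (\ref{Sums}) gives $\eta(\sum_{u\in I_s}A_u)\ge r_s=\sum_{u\in I_s}a_u$.
The opposite inequality holds in every dimension lattice.
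So the classes of $A_1,\dots,A_m$ solve $\Sigma$ in the lattice of proposition \ref{Lattice}.
\end{proof}

\section{Existence of codes}

We turn a solution by subspaces into a noiseless linear scheme with separate levels, and then simulate this scheme on the Gaussian network.

\begin{proof}[Proof of theorem \ref{Red}, item 2]
The set $\mD^-(\alpha(\Sigma),h)$ is closed and $d(\Sigma)$ is continuous in the data, so we may assume that $\Sigma$ is linear.
Let $V_1,\dots,V_m\subset\Q^q$ be a solution.
After passing to a direct sum of copies of it, all $qr_s$ are integers.

\emph{The linear scheme.}
For each main transmitter $i$ and each $s$ we choose a subspace $V_i^s\subset\Q^q$ of dimension $q\pi_i(s)$.
Where $\pi_i(s)$ is defined to be $a_u$ we take $V_u$, and where it is defined to be $0$ we take $0$.
For $p<s\le L$ we take for $V_0^s$ a subspace of dimension $qr_s$ which contains $\sum_{u\in I_s}V_u$.

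Suppose that receiver $j$ has the load $w_\ell$ at level $\ell$.
Then the sum of the spaces $V_i^{\alpha_{ji}+1-\ell}$ over the main transmitters has dimension $qw_\ell$.
Indeed, it is a single $V_i^s$ at a gauge, and some $V_u$ or $0$ at a comparator.
At level $L+1-s$ of the centre it is $\bigoplus_{u\in I_s}V_u$ for $s\le p$ and $V_0^s$ for $s>p$.
For the corresponding filler $f$ let $V_f^1$ be a complement of this sum, and let $V_f^s:=0$ for $s\neq1$.

Fix a basis of integer vectors in every $V_i^s$, and let $x_i^s\in\C^q$ be a complex linear combination of this basis.
We call its coefficients symbols.
The symbols of a filler are meant for its receiver, and those of $u\in\{1,\dots,m\}$ at the depths $s\le p$ for the centre.
All other symbols of a main transmitter are meant for its private receiver.
Thus $qd_{ji}$ symbols go from $i$ to $j$.
By the direct sum decompositions above, and as the gains are nonzero, receiver $j$ can compute all symbols meant for it from the vectors
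$$y_j^\ell:=\sum_ih_{ji}\,x_i^{\alpha_{ji}+1-\ell}\in\C^q,\qquad1\le\ell\le N.$$

\emph{The simulation.}
Let $0<\varepsilon<1$.
By lemma \ref{Box} there are finite sets $\Omega_0\subset\Omega\subset\C$ with $|\Omega_0|\ge2$ and
$$\log|\Omega-\Omega|\le(1+\varepsilon)\log|\Omega_0|$$
such that all coordinates of all $x_i^s$ and $y_j^\ell$ lie in $\Omega$ if the symbols lie in $\Omega_0$.
These sets do not depend on $P$. We run
$$t:=\left\lfloor\frac{(1-\varepsilon)\log P}{q\log|\Omega-\Omega|}\right\rfloor$$
copies of the linear scheme, so that now $x_i^s,y_j^\ell\in\Omega^{qt}$.
By lemma \ref{Form} there is a linear form $\psi$ on $\C^{qt}$, with coefficients of modulus at most $1$, whose values at distinct points of $\Omega^{qt}$ differ by at least $\delta P^{\varepsilon/2}/(2Q)$.
Here $\delta>0$ depends only on $\Omega$.
On $\Omega^{qt}$ one has $|\psi|\le b:=qt\max_{\omega\in\Omega}|\omega|=O(\log P)$.

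In one use of the channel transmitter $i$ sends
$$X_i:=\frac1{2b}\sum_{s\ge1}Q^{1-s}\psi(x_i^s),$$
which has modulus at most $1$ if $Q\ge2$.
The layers arriving at level $\ell$ contribute $Q^\ell\psi(y_j^\ell)/(2b)$ to $Y_j$.
Different values of $y_j^\ell$ give contributions which are at least $Q^{\ell-1}\delta P^{\varepsilon/2}/(4b)$ apart.
All lower levels, including those $\le0$, contribute at most $Q^{\ell-1}\sum_i|h_{ji}|$ in modulus.
Hence, for large $P$, receiver $j$ recovers $y_j^N,\dots,y_j^1$ one after the other whenever $|Z_j|\le P^{\varepsilon/4}$.
The probability $\theta$ that this condition fails tends to $0$.

Choose all symbols independent and uniform in $\Omega_0$.
By Fano's inequality the mutual information between $Y_j$ and the symbols going from $i$ to $j$ is at least
$$(1-\theta)\,tqd_{ji}\log|\Omega_0|-\log2\ \ge\ \Big(\frac{1-\varepsilon}{1+\varepsilon}\,d_{ji}-o(1)\Big)\log P.$$
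Independent random codebooks for the messages, each decoded separately, achieve these mutual informations simultaneously.
As $\varepsilon$ was arbitrary, $d(\Sigma)\in\mD^-(\alpha(\Sigma),h)$.
\end{proof}

\section{Frames}

We recall how a configuration problem expresses the composition of linear maps. The arguments are classical \cite{vN,Lip}, and we include them in the form that we need.

From now on we multiply $\eta$ by $4$.
All dimensions prescribed below are at most $4$, so division by $4$ gives admissible data.
A \emph{frame} in a dimension lattice consists of independent elements $B_1,B_2,B_3,B_4$ of dimension $1$.
We abbreviate $B_{12}:=B_1+B_2$, $B_{134}:=B_1+B_3+B_4$ and so on.
Counting dimensions shows that the meet of two such joins is the join over the common indices.

A \emph{graph from $i$ to $j$} is an element $E\le B_{ij}$ of dimension $1$ with $E\wedge B_j=0$. It satisfies $E+B_j=B_{ij}$.
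It is \emph{invertible} if also $E\wedge B_i=0$, that is, if it is a graph from $j$ to $i$ as well.
For $i\le3$ let $\mL_i$ be the set of all elements below $B_{i4}$.
For $i,j\le3$ a graph from $i$ to $j$ defines an order preserving map
$$\mL_i\to\mL_j,\qquad Z\mapsto ZE:=(Z+E)\wedge B_{j4}.$$
We write these maps on the right. If $Z\le B_i$ then $ZE\le B_{ij}\wedge B_{j4}=B_j$.

\begin{Lemma}\label{Graph}
Let a frame be given.
\begin{enumerate}
\item One has $\eta(ZE)=\eta(Z)-\eta(Z\wedge E)$.
If $E$ is invertible then its two maps $\mL_i\to\mL_j$ and $\mL_j\to\mL_i$ preserve dimensions and are inverse to each other.
\item Let $E$, $F$ and $G$ be graphs from $1$ to $2$, from $2$ to $3$ and from $1$ to $3$ with $\eta(E+F+G)\le2$. Then $(ZE)F=ZG$ for all $Z\in\mL_1$.
\item Let $J$ be an invertible graph from $1$ to $4$. Then an invertible graph $G$ from $1$ to $3$ can be recovered from $J$ and $JG$.
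\end{enumerate}
\end{Lemma}

\begin{proof}
1. As $Z+E+B_{j4}=B_{ij4}$, one has $\eta(ZE)=\eta(Z+E)-1$, which is the formula.
If $E$ is invertible then $E\wedge B_{i4}=E\wedge B_i=0$, so dimensions are preserved.
The modular law gives $ZE+E=(Z+E)\wedge(B_{j4}+E)=Z+E$ and $(Z+E)\wedge B_{i4}=Z$.
The same holds with $i$ and $j$ exchanged.

2. As $E+F+B_3=B_{123}$, the element $E+F$ has dimension $2$, and so it contains $G$.
The meet $(E+F)\wedge B_{134}$ has dimension $2+3-4=1$, hence it equals $G$.
By the modular law $Z+G=(Z+E+F)\wedge B_{134}$, so
$$ZG=(Z+E+F)\wedge B_{34}.$$
Since $Z+E\le B_{124}$, one has $ZE=(Z+E)\wedge B_{234}$.
Hence $ZE+F=(Z+E+F)\wedge B_{234}$, and $(ZE)F=(Z+E+F)\wedge B_{34}$ as well.

3. One has $J\wedge JG\le J\wedge B_4=0$, $\eta(JG)=1$ and $JG\le J+G$. Thus $J+JG=J+G$.
As $J\wedge B_{13}=J\wedge B_1=0$, the modular law gives $(J+JG)\wedge B_{13}=G$.
\end{proof}

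A \emph{table} is a finite set of letters with a distinguished letter $e$, together with a set of triples of letters which contains $(x,e,x)$ and $(e,x,x)$ for every letter $x$.
We read the triple $(x,y,z)$ as the relation $xy=z$.

A \emph{model} of a table consists of a frame and, for each letter $x$, of graphs $E_x$ from $1$ to $2$, $F_x$ from $2$ to $3$ and $G_x$ from $1$ to $3$.
We require that $E_e$, $F_e$ and $G_e$ are invertible and that
$$\eta(E_x+F_y+G_z)\le2\quad\text{for every triple }(x,y,z).$$
The models of a table are the solutions of a configuration problem.

\begin{Cor}\label{Action}
In a model, the maps $\hat x:=G_xG_e^{-1}:\mL_1\to\mL_1$ satisfy $\hat x\hat y=\hat z$ for every triple $(x,y,z)$.
\end{Cor}

\begin{proof}
By lemma \ref{Graph} one has $G_x=E_xF_e$, $G_e=E_eF_e$, $G_y=E_eF_y$ and $G_z=E_xF_y$ as maps. Hence $G_xG_e^{-1}G_y=G_z$.
\end{proof}

Conversely, let $V\neq0$ be a finite dimensional rational vector space with endomorphisms $\rho_x$, acting on the right, such that $\rho_e=1$.
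In $V^4$ we take the four summands as a frame and put
\begin{equation}\label{Standard}
E_x:=\{(v,-v\rho_x,0,0)\},\quad F_x:=\{(0,v,-v\rho_x,0)\},\quad G_x:=\{(v,0,-v\rho_x,0)\}.
\end{equation}
These are graphs, and they are invertible if $\rho_x$ is. Here $\eta=\dim/\dim V$, and
\begin{equation}\label{Defect}
\eta(E_x+F_y+G_z)=2+\frac{\operatorname{rk}(\rho_x\rho_y-\rho_z)}{\dim V}.
\end{equation}

\section{Undecidability}

We use the theorem of Kharlampovich \cite{Kh} that there is a finitely presented solvable group $\Gamma$ whose word problem is undecidable.
Solvable groups are amenable.
So by F\o lner's criterion, for every $\varepsilon>0$ and finitely many elements $x\in\Gamma$ there is a nonempty finite set $\Phi\subset\Gamma$ with $|\Phi x\setminus\Phi|\le\varepsilon|\Phi|$ for all these $x$.

\begin{Th}\label{Undec}
From a word $w$ in the generators of $\Gamma$ and their inverses one can compute a matrix $\alpha$ of nonnegative integer exponents and a rational point $d$ with the following properties.
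\begin{enumerate}
\item If $w\neq1$ in $\Gamma$ then $d\in\mD^-(\alpha,h)$ for all nonzero gains $h$.
\item If $w=1$ in $\Gamma$ then $d\notin\mD^+(\alpha,h)$ for all nonzero gains $h$.
\end{enumerate}
In particular, no algorithm decides which of the two conclusions holds.
\end{Th}

\begin{proof}
Introduce letters for the identity, for the generators and their inverses, and for all prefixes of the relators and of $w$.
In this way we compute a table whose triples present $\Gamma$ and in which the given word is represented by a letter, again called $w$.
Let $\Sigma$ be the configuration problem which asks for
\begin{itemize}
\item a model of this table in which all graphs are invertible,
\item an invertible graph $J$ from $1$ to $4$, and
\item an element $D\le G_w$ of dimension $\frac12$ with $D\wedge G_e=0$.
\end{itemize}
We put $\alpha:=\alpha(\Sigma)$ and $d:=d(\Sigma)$.

1. Let $w\neq1$ and $0<\varepsilon<1$, and choose $\Phi$ as above for the letters of the table.
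For each letter $x$ extend the partial injection $v\mapsto vx$ of $\Phi$ to a permutation.
Let $\rho_x$ be the induced automorphism of $V:=\Q^\Phi$. Then $\rho_e=1$.
For a triple $(x,y,z)$ the maps $\rho_x\rho_y$ and $\rho_z$ agree on all $v\in\Phi$ with $vx,vz\in\Phi$.
So the graphs (\ref{Standard}) satisfy $2\le\eta(E_x+F_y+G_z)\le2+2\varepsilon$ by (\ref{Defect}).

The permutation $\rho_w$ has at most $\varepsilon|\Phi|$ fixed points, and hence at most $(1+\varepsilon)|\Phi|/2$ cycles.
The number of cycles is the dimension of $G_w\cap G_e$.
Thus $G_w$ has a subspace $D$ of dimension $\lceil(1-\varepsilon)|\Phi|/2\rceil$ which meets $G_e$ trivially.
Finally put $J:=\{(v,0,0,-v)\}$.
After replacing $V$ by a direct sum of many copies, the same choice gives $|\eta(D)-\frac12|\le\varepsilon$.
We have found a solution of a linear problem of the same shape as $\Sigma$, and its data tend to those of $\Sigma$ as $\varepsilon\to0$.
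So $\Sigma$ is almost linear, and item 2 of theorem \ref{Red} applies.

2. Let $w=1$, and assume that $\Sigma$ has a solution in a dimension lattice.
By lemma \ref{Graph} and corollary \ref{Action} the maps $\hat x$ are bijections and define a right action of $\Gamma$ on $\mL_1$.
Hence $\hat w$ is the identity, and $JG_w=JG_e$.
Item 3 of lemma \ref{Graph} gives $G_w=G_e$.
Then $D=D\wedge G_e=0$, which contradicts $\eta(D)=\frac12$.
Now item 1 of theorem \ref{Red} gives the claim.
\end{proof}

\section{A region with infinitely many faces}

Here we keep the shape of the configuration problem fixed and vary its data. The problem describes two commuting endomorphisms, the image of the second lying in the image of the first.

Consider the table with the letters $e,x,y,z$ and, besides the obligatory triples, the triples $(x,y,z)$ and $(y,x,z)$.
For $0\le\mu\le\lambda\le1$ let $\Sigma(\lambda,\mu)$ ask for a model of this table and for elements $K$, $K'$ and $C$ of dimensions $\lambda$, $\lambda-\mu$ and $1-\lambda$ such that
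$$K'\le K\le B_1,\quad K\le G_x,\quad C\le B_1,\quad C\wedge G_x=0,\quad K'\wedge G_y=0$$
and $\eta(B_1+G_x+G_y)\le2-\lambda$.

\begin{Prop}\label{Stairs}
The problems $\Sigma(\lambda,\mu)$ have the following properties.
\begin{enumerate}
\item If $\Sigma(\lambda,\mu)$ has a solution in a dimension lattice then
\begin{equation}\label{Lines}
k\lambda-\binom k2\mu\le1\quad\text{for all }k\ge1.
\end{equation}
\item For every $k\ge1$ the problem is linear at the point
$$(\lambda_k,\mu_k):=\Big(\frac2{k+1},\ \frac2{k(k+1)}\Big).$$
\end{enumerate}
\end{Prop}

\begin{proof}
1. The element $B_1\wedge G_x$ contains $K$. It is independent of $C$, so its dimension is at most $\lambda$. Hence it equals $K$.
Consequently $\eta(B_1+G_x)=2-\lambda$.
This forces $G_y\le B_1+G_x$, and so $B_1\hat y\le B_1\hat x$.
In the same way $K\wedge G_y$ is independent of $K'$ and has dimension at most $\mu$.

The maps $\hat x$ and $\hat y$ preserve the set of elements below $B_1$, and they commute by corollary \ref{Action}.
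By item 1 of lemma \ref{Graph},
$$\eta(Z\hat x)=\eta(Z)-\eta(Z\wedge K)\ \text{ for }Z\le B_1,\qquad\eta(Z\hat y)\ge\eta(Z)-\mu\ \text{ for }Z\le K.$$
As $K\hat y\hat x=K\hat x\hat y=0$, the first formula gives $K\hat y\le K$.

Put $U_i:=B_1\hat x^i$ and $\kappa_i:=\eta(U_i\wedge K)=\eta(U_i)-\eta(U_{i+1})$.
One has $U_i\hat y=B_1\hat y\hat x^i\le U_{i+1}$.
Hence $(U_i\wedge K)\hat y\le U_{i+1}\wedge K$, and $\kappa_{i+1}\ge\kappa_i-\mu$.
Since $\kappa_0=\lambda$, we get
$$1\ge\eta(U_0)-\eta(U_k)=\sum_{i=0}^{k-1}\kappa_i\ge\sum_{i=0}^{k-1}(\lambda-i\mu).$$

2. Let $V$ be the space of rational polynomials of degree less than $k$ in two variables. It has dimension $k(k+1)/2$.
Let $\rho_x$ and $\rho_y$ be the two partial derivatives and $\rho_z$ their product. Then (\ref{Standard}) is a model.
Identify $B_1$ with $V$.
Let $K$ be the kernel of $\rho_x$, which has dimension $k$, and let $C$ be a complement of $K$.
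Let $K'\subset K$ consist of the polynomials without constant term. It has dimension $k-1$, and $\rho_y$ is injective on it.
The two derivatives have the same image, of codimension $k$. This gives the bound on $B_1+G_x+G_y$.
\end{proof}

\begin{Th}\label{NonSemi}
Let $\alpha$ be the common matrix of exponents of the problems $\Sigma(\lambda,\mu)$, and let $h$ be any choice of nonzero gains.
Then no set $\mD$ with $\mD^-(\alpha,h)\subset\mD\subset\mD^+(\alpha,h)$ is semialgebraic.
\end{Th}

\begin{proof}
Assume that $\mD$ is semialgebraic. As $d(\Sigma(\lambda,\mu))$ is affine in $(\lambda,\mu)$, the set
$$\Delta:=\{(\lambda,\mu)\mid0\le\mu\le\lambda\le1,\ d(\Sigma(\lambda,\mu))\in\mD\}\subset\R^2$$
is semialgebraic as well.
By theorem \ref{Red} and proposition \ref{Stairs} all its points satisfy (\ref{Lines}).
By the same results and the convexity of $\mD^-(\alpha,h)$, it contains the segment from $(\lambda_{k-1},\mu_{k-1})$ to $(\lambda_k,\mu_k)$ for each $k\ge2$.
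Both end points satisfy the $k$-th inequality of (\ref{Lines}) with equality.
So the boundary of $\Delta$ contains segments of infinitely many different lines.
But the boundary of a semialgebraic subset of the plane lies in the zero set of a nonzero polynomial, and such a polynomial has only finitely many linear factors.
\end{proof}

\begin{Cor}\label{NoGap}
For this network there is no family of polytopes $\Pi(P)$ with a bounded number of facets whose Hausdorff distance from $\mC(P)$ is $o(\log P)$.
\end{Cor}

\begin{proof}
Such polytopes have a bounded number of vertices, and the sets $\mC(P)/\log P$ are uniformly bounded for large $P$.
So along some sequence $P\to\infty$ the sets $\Pi(P)/\log P$, and hence the sets $\mC(P)/\log P$, converge to a polytope.
This polytope lies between $\mD^-(\alpha,h)$ and $\mD^+(\alpha,h)$, which contradicts theorem \ref{NonSemi}.
\end{proof}

\vspace{0.5cm}
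\begin{center}
\Large\bf Appendix
\end{center}

\noindent We supply the two lemmas used for the existence of codes. The first is the monomial construction of \cite{CJ,MGMK}. The second replaces Diophantine conditions on the gains by a random choice, which is why no gains have to be excluded.

\section{The construction of the constellations}

\begin{Lemma}\label{Box}
Let $h_1,\dots,h_r\in\C$, let $c\ge1$ be an integer and let $\varepsilon>0$.
There are finite sets $\Omega_0\subset\Omega\subset\C$ with $|\Omega_0|\ge2$ and $\log|\Omega-\Omega|\le(1+\varepsilon)\log|\Omega_0|$ such that $\Omega$ contains every sum of at most $c$ terms of the form $\pm\omega$ or $\pm h_i\omega$ with $\omega\in\Omega_0$.
\end{Lemma}

\begin{proof}
Let $\Lambda_k\subset\C$ be the additive group generated by the monomials of degree at most $k$ in $h_1,\dots,h_r$.
It is free of some rank $b_k\ge1$, and $b_k$ is bounded by a polynomial in $k$.
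So there is a $k$ with $b_{k+1}<(1+\varepsilon)b_k$.
Fix bases of $\Lambda_k$ and $\Lambda_{k+1}$.
Let $\Omega_0$ consist of the elements of $\Lambda_k$ with coordinates in $\{0,\dots,R-1\}$, and let $\Omega$ be the set of the sums in the statement.
The elements of $\Omega-\Omega$ lie in $\Lambda_{k+1}$ and have coordinates of size $O(R)$.
Thus $|\Omega_0|=R^{b_k}$ and $|\Omega-\Omega|=O(R^{b_{k+1}})$, and it suffices to take $R$ large.
\end{proof}

\begin{Lemma}\label{Form}
Let $\Omega\subset\C$ be a finite set with at least two elements and with minimal distance $\delta$, and let $k\ge1$.
There is a linear form $\psi$ on $\C^k$ with coefficients of modulus at most $1$ such that
$$|\psi(y)-\psi(y')|\ge\frac\delta2\,|\Omega-\Omega|^{-k/2}\quad\text{for all }y\neq y'\text{ in }\Omega^k.$$
\end{Lemma}

\begin{proof}
Choose the coefficients independent and uniform in the unit disc.
A nonzero vector $v\in(\Omega-\Omega)^k$ has a coordinate of modulus at least $\delta$.
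Conditioning on the coefficients of the other coordinates shows that $|\psi(v)|<\tau$ has probability at most $\tau^2/\delta^2$.
For $\tau=\frac\delta2|\Omega-\Omega|^{-k/2}$ the sum of these probabilities over all $v$ is at most $\frac14$.
\end{proof}

\end{document}
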